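# Exact counterexamples to the conjectured finite-size corrections of the entanglement entropy of critical quantum chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xavier and Alcaraz conjectured that the leading correction to the single-interval $\alpha$-Rényi entropy of a critical chain decays as $\ell^{-2}$ for $\alpha=1$ and as $\ell^{-2X_\epsilon/\alpha}$ for $\alpha>1$, and that it oscillates only in the presence of a $U(1)$ symmetry. We prove that all three statements fail. Our main result concerns the spin-1/2 XXZ chain at infinite anisotropy, at any magnetization $0<|M|<1/2$. We obtain the exact additive constant of its von Neumann entropy, and we show that the leading correction, smoothly averaged over $\ell$, is $-\ln\ell/(6\pi^2\ell^2)$. A nearest-neighbour chain with $c=3/2$ has a correction of the same form without averaging. Finally, a chain in the Ising class with no continuous on-site symmetry has the Rényi correction $(-1)^\ell\ell^{-1/(4\alpha)}$.

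## I. INTRODUCTION

The central charge of a critical chain is commonly extracted from the entanglement of blocks of modest size. This requires knowing how the entropies approach their asymptotic form.

Take the ground state of a ring of $L$ sites, divided into a block $\mathcal A$ of $\ell$ consecutive sites and its complement $\mathcal B$. The Rényi entropy is $S_\alpha=(1-\alpha)^{-1}\ln\mathrm{Tr}\rho_{\mathcal A}^\alpha$, and $S_1$ is the von Neumann entropy. Conformal field theory (CFT) predicts [1]

$$S_\alpha=\frac c6\Big(1+\frac1\alpha\Big)\ln\Big[\frac L\pi\sin\frac{\pi\ell}L\Big]+d_\alpha+\text{corrections}.\tag{1}$$

Corrections with $\alpha$-dependent exponents were found in the XXZ chain by Calabrese *et al.* [2]. Calabrese and Essler [3] computed them for the XX chain, where the correction to $S_1$ is of order $\ell^{-2}$. Cardy and Calabrese [4] attributed a term $\ell^{-2X/\alpha}$ to an operator of dimension $X$ at the ends of the block. From these results and their own numerical data, Xavier and Alcaraz [5] conjectured the following for periodic critical chains.

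*(a)* Oscillations occur only for $\alpha>1$, and only in models with a $U(1)$ symmetry.

*(b)* For $\alpha>1$ the leading correction has exponent $p_\alpha=2X_\epsilon/\alpha$, where $X_\epsilon$ is the dimension of the energy operator.

*(c)* For $\alpha=1$ the leading correction decays as $\ell^{-2}$ in every chain.

Later numerical work supported the first two statements [6], but field theory gives reasons for doubt. Conformal perturbation theory predicts corrections slower than $\ell^{-2}$ when an irrelevant operator has dimension below 3 [4], although Ref. [5] did not observe this in the Potts chain. Ohmori and Tachikawa [7] argued that $X$ depends on how the system is cut. Using the generalized Fisher–Hartwig conjecture, they found that the Ising spin operator contributes if the spins at the two ends are measured first. For recent work on the open XX chain see Ref. [8].

Two questions remain. Can a violation of (c) be established in an actual lattice model, such as the XXZ chain? Can (a) and (b) fail for the ordinary bipartition of a translation-invariant chain? We answer both affirmatively, with proofs that use neither CFT nor unproved Toeplitz asymptotics. We first derive a uniform estimate for the XX chain. We then apply it to the XXZ chain at infinite anisotropy, to an Ising chain on a fluctuating lattice, and to a decorated Ising chain.

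## II. RESULTS

All asymptotic formulas refer to the limit $L\to\infty$ followed by $\ell\to\infty$. In this regime (c) implies

$$S_1(\ell)=\frac c3\ln\ell+d_1+O(\ell^{-2}).\tag{2}$$

We begin with three known results.

**Free fermions.** The reduced density matrix of a Slater determinant is a product of independent modes with occupations $q_i=1/(1+e^{\varepsilon_i})$ [9]. Let $h(\varepsilon)$ be the entropy of one mode, and put

$$\Lambda_u(\varepsilon)=\ln\frac{\cosh\varepsilon+\cosh u}{\cosh\varepsilon+1},\qquad \int\Lambda_u(\varepsilon)e^{i\omega\varepsilon}d\varepsilon=\frac{2\pi(1-\cos\omega u)}{\omega\sinh\pi\omega}.\tag{3}$$

Then $h=\int_0^\infty\Lambda_u\,du/[4\sinh^2(u/2)]$, as one checks by Fourier transformation. Hence the cumulant generating function $\psi(u)=\sum_i\ln(1-q_i+q_ie^u)$ of the particle number determines the entropy [10]:

$$\sum_ih(\varepsilon_i-t)=J[\psi](t)\equiv\int_0^\infty\frac{\psi(t+u)+\psi(t-u)-2\psi(t)}{4\sinh^2(u/2)}\,du.\tag{4}$$

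The functional $J$ annihilates affine functions, $J[\psi](0)=0$ for odd $\psi$, and $J[u^2/2\pi^2]=1/3$.

**Toeplitz asymptotics.** Consider the XX chain at filling $f\in(0,1)$, with $k=\pi f$. Let $N_n$ count the particles on $n$ consecutive sites. Then $D_n(u)=\langle e^{u(N_n-fn)}\rangle$ is the Toeplitz determinant with symbol $w(\theta)=\exp[u(1_{|\theta|<k}-f)]$. For fixed $u$ with $|\mathrm{Im}\,u|<\pi$, Theorem 1.1 and Remark 1.4 of Ref. [11] give

$$\ln D_n(u)=b\ln n+A(u)+O(n^{|\mathrm{Im}\,u|/\pi-1}),\qquad b=\frac{u^2}{2\pi^2}.\tag{5}$$

In terms of the Barnes function $G$,

$$\begin{aligned}A(u)-b\ln(2\sin k)&=2\ln\Big[G\big(1+\tfrac{iu}{2\pi}\big)G\big(1-\tfrac{iu}{2\pi}\big)\Big]\\&=\int_0^\infty\frac{d\omega}\omega\Big[\frac{1-\cos\omega u}{\sinh^2\pi\omega}-be^{-2\pi\omega}\Big].\end{aligned}\tag{6}$$

**The Ising chain.** For $H_I=-\sum_j(\sigma^x_j\sigma^x_{j+1}+\sigma_j^z)$, a block of $\ell$ spins has $\ell$ independent modes $\varepsilon_i>0$. A block of $2\ell$ sites of the half-filled XX chain has the modes $\pm\varepsilon_i$ [12]. Moreover [13],

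$$\prod_i\tanh\frac{\varepsilon_i}2=\langle\sigma^x_0\sigma^x_\ell\rangle=G(\tfrac12)G(\tfrac32)\,\ell^{-1/4}[1+O(\ell^{-2})].\tag{7}$$

### A. The XX chain

To use (4) we need a more precise form of (5), uniform in $u$. Expansions at fixed $u$ appear in Refs. [3,14]. The recurrences below are of the discrete Painlevé type studied by Forrester and Witte [15].

**Lemma.** *There is a constant $C=C(k)$ such that, for all real $u$ and all $n\ge2$,*

$$\ln D_n(u)=b\ln n+A(u)+\frac{B(u)}n+e_n(u),\qquad |e_n(u)|\le\frac{Cu^2(1+|u|)^C}{n^2},\tag{8}$$

*where $B(u)=u^3\cot k/(4\pi^3)$.*

*Proof.* Take $u\ne0$. Let $\Phi_n(z)=z^n+s_nz^{n-1}+\dots+a_n$ be the monic orthogonal polynomials for $w$ on the unit circle. Their coefficients are real. Put $\Phi_n^*(z)=z^n\Phi_n(1/z)$ and $h_n=\|\Phi_n\|^2=D_{n+1}/D_n$. Szegő's theory [16] gives

$$\Phi_{n+1}=z\Phi_n+a_{n+1}\Phi_n^*,\qquad h_n=(1-a_n^2)h_{n-1},\qquad s_{n+1}=s_n+a_na_{n+1}.$$

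It also gives $a_n\to0$, $h_n\to1$ and $s_n\to-\lambda$, where $\lambda=(u/\pi)\sin k$ is the first Fourier coefficient of $\ln w$. Define

$$x_n=na_n,\qquad P_n=ns_n-(n+1)s_{n+1}=-s_n-a_nx_{n+1}=-s_{n+1}-x_na_{n+1}.$$

*Recurrences.* Let $Q=(z^2-2z\cos k+1)\Phi_n'$. The prefactor vanishes at both jumps of $w$, so integration by parts gives

$$\langle Q,z^j\rangle=(j-1)\langle\Phi_n,z^{j-1}\rangle-2j\cos k\,\langle\Phi_n,z^j\rangle+(j+1)\langle\Phi_n,z^{j+1}\rangle .$$

We have $\langle\Phi_n,z^{-1}\rangle=-a_{n+1}h_n$ and $\langle\Phi_n,z^{n+1}\rangle=-s_{n+1}h_n$. Comparing leading coefficients and inner products with $1,\dots,z^n$ shows that, for $n\ge2$,

$$Q=(nz-2n\cos k+P_n)\Phi_n+n(1-a_n^2)\Phi_{n-1}+x_{n+1}\Phi_n^*.$$

Evaluate this at $z=e^{ik}$, using $(1-a_n^2)z\Phi_{n-1}=\Phi_n-a_n\Phi_n^*$ and $|\Phi_n|=|\Phi_n^*|\neq0$. Evaluate it also at $z=0$, using $\Phi_n'(0)=(1-a_n^2)a_{n-1}+a_ns_n$. The results are

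$$x_n^2-2\cos k\;x_nx_{n+1}+x_{n+1}^2=P_n^2,\tag{9}$$

$$(1-a_n^2)(x_{n+1}+x_{n-1})=2(\cos k+s_n/n)\,x_n.\tag{10}$$

*A uniform bound.* We claim that $|P_n|\le2|\lambda|$ for $n\ge n_0=2+16|u|/(\pi\sin k)$. By (9), $|x_n|\le|P_n|/\sin k$, and therefore

$$|P_n|\,(1-|a_{n+1}|/\sin k)\le|s_{n+1}|.$$

This proves the claim for all sufficiently large $n$. Suppose it holds for all $j>n\ge n_0$. Then $|x_j|\le2|u|/\pi$ for these $j$, so $|a_{n+1}|/\sin k\le1/8$ and

$$|s_{n+1}+\lambda|\le\sum_{j>n}|a_ja_{j+1}|\le\frac{4u^2}{\pi^2n}\le\frac{|\lambda|}4 .$$

Thus $|P_n|\le\frac{10}7|\lambda|$, and the claim follows by downward induction.

*Summation.* Write $O_*(n^{-p})$ for a quantity bounded by $Cu^2(1+|u|)^Cn^{-p}$ when $n\geq n_0+3$. Write $\xi_n\simeq0$ if $\xi_n=\xi'_{n+1}-\xi'_n+O_*(1/n)$ for some $\xi'_n=O_*(1)$. If $p\geq2$, $c_j=O(j^{-p})$ and $c_{j+1}-c_j=O(j^{-p-1})$, summation by parts gives

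$$\xi_n\simeq0\quad\Longrightarrow\quad\sum_{j\ge n}c_j\xi_j=O_*(n^{-p}).\tag{11}$$

Put $y_n=x_n^2-b$ and $t_n=x_nx_{n+1}-b\cos k$. Both are $O_*(1)$, while $s_n+\lambda$ and $P_n-\lambda$ are $O_*(1/n)$. Since $\lambda^2=2b\sin^2k$, Eq. (9) and $x_n$ times Eq. (10) become

$$\begin{aligned}y_n+y_{n+1}-2t_n\cos k&=P_n^2-\lambda^2,\\ t_n+t_{n-1}-2y_n\cos k&=-2\lambda(b+y_n)/n+O_*(n^{-2}).\end{aligned}\tag{12}$$

Hence $y_n-t_n\cos k\simeq0$ and $t_n-y_n\cos k\simeq0$, so $y_n\simeq0$ and $t_n\simeq0$. By (11),

$$s_n+\lambda=-\sum_{j\ge n}\frac{b\cos k+t_j}{j(j+1)}=-\frac{b\cos k}n+O_*(n^{-2}).$$

This gives $P_n^2-\lambda^2=-2\lambda t_n/n+O_*(n^{-2})$. Adding $\cos k$ times the second line of (12) to the first, we obtain

$$y_n=\xi_{n+1}-\xi_n-\frac{2B+\zeta_n}n+O_*(n^{-2}),$$

where

$$\xi_n=\frac{t_{n-1}\cos k-y_n}{2\sin^2k}\simeq0,\qquad\zeta_n=\frac{\lambda(t_n+y_n\cos k)}{\sin^2k}\simeq0 .$$

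The second difference of $\ln D_n$ is $\ln(1-x_n^2/n^2)$. Consequently

$$e_{n+1}-2e_n+e_{n-1}=-\frac{\xi_{n+1}-\xi_n}{n^2}+\frac{\zeta_n}{n^3}+O_*(n^{-4}).$$

By (5), $e_n\to0$. One summation, using (11), gives $e_n-e_{n-1}=-\xi_n/n^2+O_*(n^{-3})$. A second gives $e_n=O_*(n^{-2})$.

For the remaining $n=O(1+|u|)$, the bound follows from $0\le\ln D_n\le nu^2/8$ and $A(u)=O(u^2(1+|u|))$. ∎

Inserting (8) in (4) gives the entropy of Refs. [3,17] with a controlled remainder:

$$S_1^{XX}(n)=\tfrac13\ln n+d_{XX}(f)+O(n^{-2}),\qquad d_{XX}(f)=J[A](0).\tag{13}$$

### B. The XXZ chain at infinite anisotropy

Fix the magnetization per site, $0<|M|<1/2$, and regard the $N$ minority spins as particles. In the antiferromagnetic limit $\Delta\to\infty$, the XXZ ground state becomes that of

$$H=-\sum_j\Pi\,(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+)\,\Pi,\tag{14}$$

where $\Pi$ forbids adjacent particles. This is an interacting Luttinger liquid with $c=1$ and Luttinger parameter $(1+f)^{-2}$ [18], where

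$$f=\frac N{L-N}=\frac{1-2|M|}{1+2|M|}.$$

**Theorem 1.** *Let*

$$d=d_{XX}(f)-\frac43\ln(1+f)+\int_0^\infty\ln\frac{\sinh[(1+f)u/2]}{(1+f)\sinh(u/2)}\;\frac{du}{\sinh^2(u/2)}.\tag{15}$$

*Let $\varphi$ be smooth with compact support in $(0,\infty)$, and put $\varphi_R(x)=\varphi(x/R)/R$. As $R\to\infty$,*

$$\sum_\ell\varphi_R(\ell)\Big[S_1(\ell)-\frac13\ln\ell-d+\frac{\ln\ell}{6\pi^2\ell^2}\Big]=O(R^{-2}).\tag{16}$$

*In particular, Eq. (2) is false for every choice of $c$ and $d_1$.*

*Proof.* The argument has three steps.

*Step 1: the entanglement spectrum.* Delete one empty site from each gap between consecutive particles. This maps the problem to the XX chain on $L'=L-N$ sites [18]. The ground-state amplitude of a configuration is $(1+f)^{-1/2}$ times the XX amplitude of its contraction. The factor arises because a cyclic word has $L/L'$ times as many placements before contraction as after.

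Let $\ell\ge2$, and suppose $\mathcal A$ contains $m$ empty sites and $\ell-m$ particles. Delete one empty site from each gap between two particles of $\mathcal A$. If $\mathcal A$ has no particles, add one empty site instead. This is a bijection onto the words of length $m+1$ with $\ell-m$ particles. Do the same in $\mathcal B$. The contraction of the whole ring is obtained by joining the two words and fusing the two letters at each junction:

$$00\to0,\qquad10\to1,\qquad01\to1,\qquad11\ \text{forbidden}.$$

Accordingly, let $\Psi_m$ be the XX ground state in which each of the sites $0$ and $m$ has been split by

$$|0\rangle\to|00\rangle,\qquad|1\rangle\to|10\rangle+|01\rangle .$$

Let $\tilde\rho_m$ be the reduction of $|\Psi_m\rangle\langle\Psi_m|/(1+f)$ to the two inner copies and the sites $1,\dots,m-1$. We have shown that

$$\rho_{\mathcal A}\cong\bigoplus_m\tilde\rho_m\big|_{\ell-m\ \text{particles}}.\tag{17}$$

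Splitting a site duplicates a row of the matrix of orbitals, so $\Psi_m$ is again a Slater determinant. Therefore $\tilde\rho_m$ is $W_m=\mathrm{Tr}\tilde\rho_m$ times a product state of $m+1$ modes $\varepsilon_i$. This remains true as $L\to\infty$.

Let $\mathbb E$ denote the average over the independent occupations $o_i\in\{0,1\}$ of these modes, and define

$$\delta=\sum_io_i-fm,\qquad Y=\sum_i\varepsilon_i(o_i-q_i),\qquad\Sigma_m(t)=\sum_ih(\varepsilon_i-t).$$

Minus the logarithm of an eigenvalue of $\tilde\rho_m$ equals $\Sigma_m(0)-\ln W_m+Y$. By (17), this eigenvalue belongs to the block length $\ell_m+\delta$, where $\ell_m=(1+f)m$. Put $\bar S(x)=\frac13\ln x+d$ and $T_m=\Sigma_m(0)-\ln W_m-\bar S(\ell_m)$. Since $\mathrm{Tr}\rho_{\mathcal A}=1$, we have exactly

$$\sum_\ell\varphi_R(\ell)[S_1(\ell)-\bar S(\ell)]=\sum_mW_m\,\mathbb E\Big\{\varphi_R(\ell_m+\delta)\big[T_m+Y+\bar S(\ell_m)-\bar S(\ell_m+\delta)\big]\Big\}.\tag{18}$$

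Only $m$ of order $R$ contribute, because $m\le\ell_m+\delta\le2m+1$.

*Step 2: counting statistics.* Define $e^{\psi_m(u)}=(1+f)\mathrm{Tr}\,\tilde\rho_me^{u\sum o_i}$. In terms of the XX occupations $\hat n_j$,

$$e^{\psi_m(u)}=\big\langle(1+e^u\hat n_0)\,e^{u(\hat n_1+\dots+\hat n_{m-1})}(1+e^u\hat n_m)\big\rangle .$$

Use $1+e^u\hat n=(e^ue^{u\hat n}-1)/(e^u-1)$ and put $v=(1+f)u$. Then

$$e^{\psi_m(u)}=e^{ufm}\,\frac{e^vD_{m+1}-2D_m+e^{-v}D_{m-1}}{4\sinh^2(u/2)}.\tag{19}$$

Define the remainder $E_m$ by

$$\psi_m(u)=ufm+b\ln m+\tilde A(u)+\tilde B(u)/m+E_m(u),\tag{20}$$

where

$$\tilde A=A+2\ln\frac{\sinh(v/2)}{\sinh(u/2)}\ \ \text{is even},\qquad\tilde B=B+b\coth\frac v2\ \ \text{is odd}.$$

Equations (8) and (19) give

$$E_m=e_m-\frac bm\coth\frac v2+\ln\Big[1+\sum_\pm\frac{e^{\pm v}(D_{m\pm1}/D_m-1)}{4\sinh^2(v/2)}\Big].$$

For $0<|u|\le1$ the Lemma implies

$$\frac{D_{m\pm1}}{D_m}-1=\pm\Big(\frac bm-\frac B{m^2}\Big)-\frac b{2m^2}+e_{m\pm1}-e_m+O\Big(\frac{u^4}{m^2}+\frac{u^2}{m^3}\Big).$$

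In this range we therefore have, uniformly in $u$,

$$E_m(u)=-\frac1{2\pi^2(1+f)^2m^2}+\chi_{m+1}-\chi_m+O\Big(\frac{u^2}{m^2}+\frac1{m^3}\Big),\tag{21}$$

where $\chi_m=(e^ve_m-e^{-v}e_{m-1})/[4\sinh^2(v/2)]=O(m^{-2})$.

We also need derivatives of $E_m$. All terms in (20) are analytic for $|\mathrm{Im}\,u|\le1$, and there $|E_m|\le Cm(1+|u|)^C$. On the real axis, $|E_m|\le C(1+|u|)^Cm^{-2}$. Indeed, this follows from the same expansion when $m$ exceeds a suitable power of $1+|u|$, and from the crude bound otherwise.

Apply the three-lines theorem to $E_m(u)/(u+2i)^C$ in each half of the strip. It gives $|E_m|\le C(1+|u|)^Cm^{-2+3|\mathrm{Im}\,u|}$. Cauchy's estimate on circles of radius $1/\ln m$ then yields, for real $u$ and fixed $j$,

$$E_m^{(j)}(u)=O\big((1+|u|)^Cm^{-2}\ln^jm\big).\tag{22}$$

From (20) and (22) at $u=0$,

$$W_m=1+f+O(m^{-2}),\qquad\mathbb E\delta=O(1/m),\qquad\mathbb E\delta^2=\frac{\ln m}{\pi^2}+O(1).\tag{23}$$

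Since the $o_i$ are independent and bounded, $\mathbb E\delta^6=O(\ln^3m)$.

By (4), $\Sigma_m=J[\psi_m]$. Hence $\Sigma_m'(0)=O(1/m)$, because $\tilde A'$ is odd, and $\Sigma_m''(0)=O(1)$. On the other hand, $h'(\varepsilon)=-\varepsilon q(1-q)$ implies

$$\Sigma_m'(0)=\mathbb E(\delta Y),\qquad\Sigma_m''(0)=\mathbb E[(\delta-\mathbb E\delta)^2Y]-\mathrm{Var}\,\delta .$$

Since $\varepsilon^2q(1-q)$ is bounded, we conclude that

$$\mathbb EY=0,\quad\mathbb E(\delta Y)=O(1/m),\quad\mathbb E(\delta^2Y)=\frac{\ln m}{\pi^2}+O(1),\quad\mathbb EY^2=O(m).\tag{24}$$

Finally, Eq. (15) says that $d=J[\tilde A](0)-\frac43\ln(1+f)$. Thus

$$T_m=J[E_m](0)-E_m(0)=O(m^{-2}\ln^2m).\tag{25}$$

*Step 3: the three terms of (18).* There are $O(R)$ contributing values of $m$, and $\varphi_R^{(j)}=O(R^{-1-j})$.

Consider first the term $T_m$. By (23) and (25), we may replace $W_m\mathbb E\varphi_R(\ell_m+\delta)$ by $(1+f)\varphi_R(\ell_m)$, at a cost $O(R^{-3}\ln^3R)$. The part $E_m(0)$ contributes $O(R^{-2})$. It remains to bound $J[\bar E](0)$, where $\bar E=\sum_m\varphi_R(\ell_m)E_m$. We have

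$$\bar E(u)+\bar E(-u)-2\bar E(0)=\begin{cases}O(u^2R^{-2}\ln^2R),&0\le u\le\ln^{-2}R,\\O(u^2R^{-2}+R^{-3}),&\ln^{-2}R\le u\le1,\\O(u^CR^{-2}),&u\ge1.\end{cases}$$

The first and last lines follow from (22). The middle line follows from (21): the first term there cancels, and the $\chi$ terms give $O(R^{-3})$ after summation by parts. The value $\bar E(0)$ is included by continuity. Each of the three ranges contributes $O(R^{-2})$ to the integral (4).

For the term $Y$, Taylor's formula and (24) give

$$\mathbb E[\varphi_R(\ell_m+\delta)Y]=\frac{\ln R}{2\pi^2}\varphi_R''(\ell_m)+O(R^{-3})+O(R^{-4}\,\mathbb E|\delta^3Y|).$$

Here $\mathbb E|\delta^3Y|=O(R^{1/2}\ln^{3/2}R)$ by the Cauchy–Schwarz inequality. Also $\sum_m\varphi_R''(\ell_m)=O(R^{-3})$, since $\int\varphi_R''=0$. This term therefore contributes $O(R^{-2})$ as well.

For the last term, Taylor's formula and (23) give

$$\mathbb E\big\{\varphi_R(\ell_m+\delta)[\bar S(\ell_m)-\bar S(\ell_m+\delta)]\big\}=-\frac{\ln R}{\pi^2}\big(\varphi_R'\bar S'+\tfrac12\varphi_R\bar S''\big)(\ell_m)+O(R^{-3}).$$

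Up to $O(R^{-2})$, the weight $W_m$ equals the spacing $1+f$ of the points $\ell_m$. The sum over $m$ thus becomes an integral. After an integration by parts it equals

$$\frac{\ln R}{2\pi^2}\int\varphi_R\bar S''\,dx+O(R^{-2})=-\frac1{6\pi^2}\sum_\ell\varphi_R(\ell)\frac{\ln\ell}{\ell^2}+O(R^{-2}).$$

This proves (16). If (2) held, a nonzero $\varphi\ge0$ would force $c=1$ and $d_1=d$, and then $R^{-2}\ln R=O(R^{-2})$, a contradiction. ∎

### C. The Ising chain on a fluctuating lattice

The logarithm in (16) appears because the effective length of the block fluctuates. The next model isolates this mechanism and needs no averaging.

Each site holds either one spin-1/2 or an ordered pair of them, so it has six states. Let $N$ be the number of doubly occupied sites. Read from left to right, the spins form a ring of length $L_s=L+N$, on which $H_I$ acts. We take

$$H=-\sum_j(V_j+V_j^\dagger)+\frac32\Big(H_I+\frac4\pi L_s\Big),\tag{26}$$

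where $V_j|s,s'\rangle_j|s''\rangle_{j+1}=|s\rangle_j|s',s''\rangle_{j+1}$ and $V_j$ annihilates the other occupation patterns. This Hamiltonian is translation invariant and couples only nearest neighbours.

Its eigenstates factorize in the manner found by Ogata and Shiba for the Hubbard chain [19]. The $V_j$ move the double occupancies as hard-core bosons. They leave the sequence of spins unchanged, except that $V_L$ rotates it by one step. Each level is therefore a rescaled Ising level, of momentum $P$, plus a level of the XX ring with twist $P$.

At fixed $N$, both parts are minimized by the Ising ground state, which has $P=0$. The energy is then

$$-\frac{2\sin(\pi N/L)}{\sin(\pi/L)}+\frac32\Big[\frac{4L_s}\pi-\frac2{\sin(\pi/2L_s)}\Big].$$

Changing $N$ from $L/2$ to $L/2+j$ raises the first term by at least $4j^2/(\pi L)$ and changes the second by $O(|j|/L^2)$. For large even $L$ the ground state is thus unique. It is the product of the half-filled XX state and the Ising ground state.

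The levels within $O(1/L)$ of the ground state have $N-L/2=O(1)$ and $P=O(1/L)$, so the twist shifts them by only $O(L^{-2})$. The factor $3/2$ makes the two velocities equal. The low-lying spectrum is therefore that of the product of the XX and Ising CFTs, with $c=3/2$.

**Theorem 2.** *For the chain (26),*

$$S_1(\ell)=\frac12\ln\ell+\frac32d_{XX}(\tfrac12)+\frac{\ln3}6-\frac{\ln\ell}{27\pi^2\ell^2}+O(\ell^{-2}).\tag{27}$$

*Proof.* A block with $N_\ell$ doubly occupied sites contains the first $\ell+N_\ell$ spins. Different values of $N_\ell$ give orthogonal states in both $\mathcal A$ and $\mathcal B$. Hence $\rho_{\mathcal A}=\bigoplus_{N_\ell}\rho^{XX}|_{N_\ell}\otimes\rho^I(\ell+N_\ell)$, and

$$S_1(\ell)=S_1^{XX}(\ell)+\big\langle S_1^I(\ell+N_\ell)\big\rangle .\tag{28}$$

The variable $N_\ell-\ell/2$ is symmetrically distributed and bounded by $\ell/2$. By (8) its variance is $\pi^{-2}\ln\ell+O(1)$. As a sum of independent mode occupations, it has fourth moment $O(\ln^2\ell)$. Therefore

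$$\langle\ln(\ell+N_\ell)\rangle=\ln\frac{3\ell}2-\frac{2\ln\ell}{9\pi^2\ell^2}+O(\ell^{-2}).$$

Now use $S_1^I(n)=\frac12S_1^{XX}(2n)$ and (13) in (28). ∎

Equation (28) does not depend on the Ising chain. Replace it by any chain whose translation-invariant ground state obeys (2) with $c>0$, and work in the sector $N=L/2$. The same proof gives the correction $-2c\ln\ell/(27\pi^2\ell^2)$. Every such chain satisfying (c) thus produces one that violates it.

### D. The decorated Ising chain

We now turn the measured cut of Ohmori and Tachikawa [7] into the ordinary cut of a translation-invariant Hamiltonian. Each site carries a spin-1/2, a qubit and a qutrit, and $L\ge8$ is even. For the qubit of site $j$ and the qutrit of site $j+1$, define

$$|\phi_+\rangle=|0,0\rangle,\qquad|\phi_-\rangle=(|0,1\rangle+|1,2\rangle)/\sqrt2 .$$

Let $U_j$ act trivially if $\sigma^x_j=+1$, and by a fixed unitary taking $\phi_+$ to $\phi_-$ if $\sigma_j^x=-1$. These gates commute. With $U=\prod_jU_j$ and $\eta=\pm1$, set

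$$H=U\sum_j\big[-\eta\,\sigma_j^x\sigma_{j+1}^x-\sigma_j^z+1-|\phi_+\rangle\langle\phi_+|_j\big]U^\dagger+\sum_j\Gamma_j(O_{j+2}+O'_{j+3}).\tag{29}$$

Here $\Gamma_j$ projects on $\sigma^x_j=+1$ with the qubit in state $1$. The positive single-site matrices $O$ and $O'$ are chosen to generate the full matrix algebra.

The last sum is positive semidefinite and annihilates the subspace $U(\text{spins}\otimes\phi_+^{\otimes L})$. On this subspace $H$ is the critical Ising chain. On its orthogonal complement $H$ exceeds the ground-state energy by at least 1. The ground state is therefore unique, and the low-lying spectrum is exactly that of the Ising chain, with $c=1/2$ and $X_\epsilon=1$.

The last sum also excludes any continuous on-site symmetry. Suppose that a sum $\sum_jQ_j$ of single-site operators commutes with $H$. Expand $H$ in tensor products of traceless operators, and denote traceless parts by a circle. The commutator preserves the support of each component. The first sum in (29) couples only neighbours, so the component on $\{j,j+2\}$ gives

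$$[Q_j,\Gamma^\circ]\otimes O^\circ+\Gamma^\circ\otimes[Q_{j+2},O^\circ]=0 .$$

Multiplying by $\Gamma^\circ$ and tracing over site $j$ gives $[Q_{j+2},O]=0$. The same holds for $O'$, so every $Q_j$ is a scalar.

**Theorem 3.** *For the chain (29) and every $\alpha>0$, $\alpha\ne1$,*

$$S_\alpha(\ell)=\frac1{12}\Big(1+\frac1\alpha\Big)\ln\ell+d_\alpha+\frac{\tau_\alpha^2\,r_\alpha}{1-\alpha}\,\frac{\eta^\ell}{\ell^{1/(4\alpha)}}+O\big(\ell^{-1/(2\alpha)}+\ell^{-2}\big),\tag{30}$$

*where $\tau_\alpha=\tanh[\frac12(\alpha-1)\ln2]$ and*

$$r_\alpha=2^{(\alpha-1)/(2\alpha)}\exp\int_0^\infty\frac{dt}t\Big[\frac{e^{-2t}}{4\alpha}-\frac{\tanh(t/2\alpha)}{2\sinh t}\Big].\tag{31}$$

*Proof.* Only $U_0$ and $U_\ell$ cross the cuts. Decompose the state according to $s=\sigma_0^x$ and $s'=\sigma^x_\ell$. Each value can be read from a spin on one side of its cut and from a qutrit on the other. The four components are thus orthogonal on both sides, and

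$$\mathrm{Tr}\rho_{\mathcal A}^\alpha=\sum_{s,s'}w_sw_{s'}\,\mathrm{Tr}\rho_{ss'}^\alpha,\qquad w_+=1,\quad w_-=2^{1-\alpha}.$$

Here $\rho_{ss'}$ is the unnormalized state of the spins $1,\dots,\ell-1$ in the projected Ising ground state.

Take $\eta=1$ first. Consider the algebra generated by $\sigma^x_{j-1}\sigma^x_j$ $(1\le j\le\ell)$ and $\sigma_j^z$ $(1\le j<\ell)$. Its two blocks are labelled by $ss'$. By spin-flip symmetry, the state in each block is $2\rho_{ss'}$.

Kramers–Wannier duality preserves the ground state. It maps this algebra onto the operators on $\ell$ spins that commute with $\mathcal P=\prod_{j=1}^\ell\sigma^z_j$, and it maps $\sigma_0^x\sigma_\ell^x$ to $\mathcal P$. So $2\rho_{ss'}$ is equivalent to the sector $\mathcal P=ss'$ of $\rho^I(\ell)$. For $\eta=-1$, a sublattice rotation replaces $ss'$ by $(-1)^\ell ss'$.

In terms of the modes, $\mathcal P$ is the product of their parities, with the overall sign fixed by (7). We recover the identity of Ref. [7]:

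$$\mathrm{Tr}\rho_{ss'}^\alpha=2^{-\alpha-1}(1+\eta^\ell ss'\mathcal R_\alpha)\,\mathrm{Tr}(\rho^I)^\alpha,\qquad\mathcal R_\alpha=\prod_i\tanh\frac{\alpha\varepsilon_i}2 .$$

Summing over $s$ and $s'$ gives, for all $1\le\ell<L$,

$$S_\alpha=S_\alpha^I+\frac1{1-\alpha}\ln\Big[\frac{(1+2^{1-\alpha})^2}{2^{\alpha+1}}\big(1+\eta^\ell\tau_\alpha^2\mathcal R_\alpha\big)\Big].\tag{32}$$

Reference [7] obtained the asymptotics of $\mathcal R_\alpha$ from the generalized Fisher–Hartwig conjecture. We prove it using the Lemma. With $q=1/(1+e^\varepsilon)$, put

$$F_+=\ln[(1-q)^\alpha+q^\alpha],\qquad F_-=\ln\frac{(1-q)^\alpha-q^\alpha}{1-2q}.$$

Their Fourier transforms in $\varepsilon$ are

$$\frac{\pi[a-K_a(\omega)]}{\omega\sinh\pi\omega},\qquad K_a(\omega)=\frac{\sinh(a\pi\omega/\alpha)}{\sinh(\pi\omega/\alpha)},$$

with $a=\alpha$ for $F_+$ and $a=\alpha-1$ for $F_-$. This follows because the second derivatives of $\ln\cosh(\varepsilon/2)$ and $\ln[\sinh(\alpha\varepsilon/2)/\sinh(\varepsilon/2)]$ have transforms $\pi\omega/\sinh\pi\omega$ and $\pi\omega[\coth(\pi\omega/\alpha)-\coth\pi\omega]$.

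Write $a=2n+\gamma$, with $n\ge0$ an integer and $-1<\gamma\le1$. Put $\theta_j=\pi(a-1-2j)/\alpha$. Then $K_a=K_\gamma+\sum_{0\le j<n}2\cosh\theta_j\omega$, and

$$\gamma-K_\gamma(\omega)=\int_0^\infty(1-\cos\omega u)\mu(u)\,du,\qquad\mu(u)=\frac{\alpha\sin\pi\gamma}{\pi(\cosh\alpha u+\cos\pi\gamma)}.$$

Comparison with (3) shows that

$$F_\pm=\sum_{0\le j<n}\Lambda_{i\theta_j}+\frac12\int_0^\infty\Lambda_u\,\mu(u)\,du .$$

At half filling, $\sum_i\Lambda_u(\varepsilon_i)=\ln D_{2\ell}(u)$. Apply (5) to the finite sum, where $0<\theta_j\le\pi(1-1/\alpha)$, and the Lemma to the integral. Using (6), and writing $\kappa_a=-a(a^2-1)/(12\alpha^2)$, we get

$$\sum_iF_\pm(\varepsilon_i)=\kappa_a\ln4\ell+\int_0^\infty\frac{d\omega}\omega\Big[\frac{a-K_a}{2\sinh^2\pi\omega}-\kappa_ae^{-2\pi\omega}\Big]+O(\ell^{-1/\alpha}+\ell^{-2}).\tag{33}$$

The sum of $F_+$ is $(1-\alpha)S_\alpha^I$. Furthermore, $\mathcal R_\alpha$ is the product (7) multiplied by $\exp\sum_i(F_--F_+)$. We have $\kappa_{\alpha-1}-\kappa_\alpha=(\alpha-1)/(4\alpha)$ and, with $t=\pi\omega$,

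$$K_\alpha-K_{\alpha-1}=\cosh t-\sinh t\,\tanh(t/2\alpha).$$

Evaluating $G(\frac12)G(\frac32)$ from (6) at $u=i\pi$ gives

$$\mathcal R_\alpha=r_\alpha\,\ell^{-1/(4\alpha)}\big[1+O(\ell^{-1/\alpha}+\ell^{-2})\big].$$

Substitution in (32) proves (30). ∎

## III. CONCLUSIONS

None of the three conjectures of Ref. [5] holds for all critical chains with finite-range interactions and a conformal low-energy spectrum.

*(a)* Oscillations require neither a $U(1)$ symmetry nor $\alpha>1$. The chain (29) with $\eta=-1$ has no continuous on-site symmetry, and its leading correction alternates in sign for every $\alpha>1/8$, $\alpha\neq1$.

*(b)* The exponent $p_\alpha$ is not determined by the universality class. The chain (29) has exactly the low-lying spectrum of the Ising chain, but $p_\alpha=1/(4\alpha)$ instead of $2/\alpha$. This is the exponent of the spin operator, of dimension $1/8$, in agreement with the picture of Ref. [7].

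*(c)* The correction to the von Neumann entropy need not be $O(\ell^{-2})$. It fails to be so in the XXZ chain at $\Delta=\infty$, where the averaged correction is $-\ln\ell/(6\pi^2\ell^2)$ for every $0<|M|<1/2$. In the chain (26) the correction is $-\ln\ell/(27\pi^2\ell^2)$ without averaging.

The violation of (c) is by an unbounded logarithmic factor. We have not proved that a power slower than $\ell^{-2}$ occurs, as Ref. [4] predicts for other models. We have also not removed the average in (16).

In field-theory language, the fluctuating length suggests an irrelevant operator of dimension 3. This is the value at which the second-order integral of Ref. [4] ceases to be finite. We therefore expect, without proof, a term $\ell^{-2}\ln\ell$ in the magnetized XXZ chain at generic finite $\Delta$ as well. It would be hard to distinguish from $\ell^{-2}$ at the size $L=96$ used in Ref. [5].
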